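\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\CFK}{\mathit{CFK}^\infty}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Cone}{Cone}

\title{Knot Floer homology detects powers of the boundary twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the relationship between the next-to-top term of knot Floer homology and fixed points of the monodromy, we prove that the knot Floer complex detects every power of the boundary Dehn twist, in every genus. This answers a question of Vidyarthi.
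\end{abstract}

\maketitle

Knot Floer homology recognizes when a knot is fibered \cite{Ghiggini,NiFibered,Juhasz}, but it is rarely known to determine the monodromy. In $S^3$ it does so for the trefoils and the figure-eight, by work of Ghiggini \cite{Ghiggini}, and for the cinquefoils, by work of Farber, Reinoso, and Wang \cite{FRW}. For knots of arbitrary genus in arbitrary $3$-manifolds, Hedden and Watson proved that the knot Floer complex detects the identity monodromy \cite{HeddenWatson}; see also Ni \cite{NiActions} and Baldwin--Vela-Vick \cite{BVV}. In 2026, Vidyarthi proved that the complex, when supplemented with its flip map, detects the Dehn twist about the boundary of the page and its inverse \cite[Theorem 1.3]{Vidyarthi}. He asked whether knot Floer homology detects all powers of this twist \cite[Question 1.4]{Vidyarthi}.

In this note we show that it does, and that the flip map is not needed. Let $\Sigma$ be a surface of genus $g\geq 1$ with one boundary component, and let $\tau$ be the right-handed Dehn twist about a curve parallel to $\partial\Sigma$. We write
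\[B_{g,n}\subset Y_{g,n}\]
for the binding of the open book $(\Sigma,\tau^n)$. Thus $B_{g,0}$ is the Borromean knot in $\#^{2g}S^1\times S^2$, and $B_{g,n}$ is the core of $-1/n$-surgery on it. The exterior is $\Sigma\times S^1$, whose second homology is generated by tori, so the knot Floer homology of $B_{g,n}$ is supported in the unique torsion $\spinc$ structure.

\begin{theorem}\label{thm:main}
Fix $g\geq 1$ and $n\in\Z$. Let $K$ be a null-homologous knot with irreducible complement in a closed, connected, oriented $3$-manifold $Y$. Suppose that $\HFK(Y,K)$ is supported in a single, torsion $\spinc$ structure $\s$, and that there is a filtered chain homotopy equivalence
\[\CFK(Y,K,\s)\simeq\CFK(Y_{g,n},B_{g,n})\]
preserving the absolute Maslov grading. Then $(Y,K)\cong(Y_{g,n},B_{g,n})$.
\end{theorem}

Irreducibility cannot be dropped, since summing $Y$ with the Poincar\'e sphere in both of its orientations does not change the complex. For $g\geq2$, the center of the mapping class group of $\Sigma$ is generated by $\tau$, so we obtain:

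\begin{corollary}
The knot Floer complexes of a fibered knot of genus at least two determine whether its monodromy is central and, if it is, determine the monodromy.
\end{corollary}

We work over $\F=\Z/2\Z$ throughout. The proof of Theorem~\ref{thm:main} rests on a count of fixed points of pure braids, which we carry out first.

Let $f$ be an orientation-preserving homeomorphism of $S^2=\R^2\cup\{\infty\}$ which is pseudo-Anosov relative to a finite set of fixed points. This set consists of $\infty$ and at least three points of $\R^2$, which we call the \emph{punctures}. Choose an isotopy of $\R^2$ from the identity to $f$. Any two fixed points $z,w\in\R^2$ then have a linking number $\ell(z,w)\in\Z$. At each fixed point $z$, including $\infty$, the prongs have a rational rotation number $\rho(z)$. All of these are measured in the same sense in $\R^2$. The index of $z$ is $1$ if $\rho(z)\notin\Z$, in which case we call $z$ \emph{positive}. Otherwise it is $1-m(z)$, where $m(z)$ is the number of prongs. In particular, a fixed point in $\R^2$ which is not a puncture has nonzero index. For a puncture $p$ and an integer $j$, let
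\[F_j(p)=\{z\in\R^2\setminus\{p\}\mid f(z)=z,\ \ell(z,p)=j\}.\]

\begin{lemma}\label{lem:braid}
Let $p$ and $q$ be distinct punctures.
\begin{enumerate}
\item If $\rho(\infty)\leq j\leq\rho(p)$ or $\rho(\infty)\leq j<\ell(p,q)$, then $F_j(p)$ contains a positive point.
\item If $j=\ell(p,q)$, then $F_j(p)$ or $F_j(q)$ contains a positive point.
\item If all pairs of punctures have the same linking number $j$, then there is a puncture $p'$ such that $F_j(p')$ contains two positive points.
\end{enumerate}
\end{lemma}

\begin{proof}
Blow up $p$ and $\infty$ to circles. The resulting map of the closed annulus is homotopic to one without fixed points, so each of its Nielsen classes has index zero. These classes are indexed by $j$. The $j$th class consists of $F_j(p)$ and, for each $z\in\{p,\infty\}$ with $\rho(z)=j$, the fixed points on the circle over $z$, whose indices sum to $-m(z)$. Hence
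\begin{equation}\label{eqn:index}
\sum_{z\in F_j(p)}\ind(z)\geq 0,\quad\text{with strict inequality if }j\in\{\rho(p),\rho(\infty)\}.
\end{equation}

This proves (1) when $j$ is $\rho(p)$ or $\rho(\infty)$. In the other cases, the annulus contains periodic orbits with rotation numbers on both sides of $j$. A Markov partition for $f$ has a strongly connected transition graph, so by concatenating loops in this graph we obtain interior periodic orbits of rotation number $j$ and arbitrarily large period. Consider the lift of $f$ to the universal cover of $\R^2\setminus\{p\}$ whose fixed points cover $F_j(p)$. It has a periodic point which is not fixed. By Brouwer's theorem, an orientation-preserving homeomorphism of the plane with such a point and with isolated fixed points has a fixed point of positive index; see \cite[Section 1]{Franks}. This gives (1).

By \eqref{eqn:index}, it suffices to prove (2) when none of $\rho(p),\rho(q),\rho(\infty)$ equals $j$. Blow up all three points. We obtain a map of a pair of pants which is homotopic to the identity, and the Nielsen class which this homotopy matches with the fixed set of the identity has index $-1$. That class misses the boundary by our assumption, and it lies in $F_j(p)$. So $F_j(p)$ contains a point of negative index, and then also a positive point by \eqref{eqn:index}.

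For (3), call a set $X\subset\R^2$ of fixed points \emph{unlinked} if $f$ is isotopic to the identity relative to $X\cup\{\infty\}$. Any two punctures are unlinked, while the set of all punctures is not. A minimal set $X$ of punctures which is not unlinked therefore contains three distinct points $p_1,p_2,p_3$.

Fix $a\in\{1,2,3\}$, and extend $X\setminus\{p_a\}$ to a maximal unlinked set $Z$ of fixed points. Then $p_a\notin Z$. Choose an isotopy relative to $Z\cup\{\infty\}$. By maximality, no fixed point in $\R^2\setminus Z$ has a trajectory which is contractible there. In this situation, a theorem of Le Calvez \cite{LeCalvez} provides an oriented foliation of $\R^2\setminus Z$ such that every trajectory is homotopic, relative to its endpoints, to a positively transverse path. Let $\gamma$ be such a loop for $p_a$, put in general position. Its complementary regions in $S^2$ are disks, and its winding number changes monotonically along leaves. A region where the winding number is largest, or smallest, thus contains a half-leaf, and hence a point of $Z\cup\{\infty\}$ by the Poincar\'e--Bendixson theorem; compare \cite[Section 2]{LeCalvezTal}. So $\gamma$ has nonzero winding number about some $w_a\in Z$. Linking numbers for the new isotopy are those for the old one minus $j$, because the new one fixes two punctures. We conclude that $\ell(w_a,p_a)\neq j$, so that $w_a$ is not a puncture, and that $\ell(w_a,p_b)=j$ for $b\neq a$.

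The points $w_1,w_2,w_3$ are therefore distinct and have nonzero indices. Two of these indices have the same sign, say those of $w_1$ and $w_2$. Both points lie in $F_j(p_3)$. If they are positive, we are done. If not, then \eqref{eqn:index} forces $F_j(p_3)$ to contain two positive points, since no index exceeds $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We will show that $K$ is fibered, and that its monodromy comes from a framed pure braid whose linking numbers have average $n$. A count of fixed points will then leave two possible monodromies, which we distinguish by their Maslov gradings.

The top Alexander grading of $\HFK(Y,K)$ is $g$, and the group there is $1$-dimensional. So $K$ is fibered of genus $g$ \cite{NiFibered,Juhasz}; call its monodromy $\varphi\colon\Sigma\to\Sigma$. The rank of $\HF^\infty(Y,\s)$ over $\F[U,U^{-1}]$ is that of $\HF^\infty(Y_{g,n})$. This is $2^{2g}$, since $\pm1$-surgery on a null-homologous knot does not change the rank of $\HF^\infty$. On the other hand, the rank is at most $2^{b_1(Y)}$, by \cite[Theorem 10.12]{OS:properties} and the universal coefficient spectral sequence. As $H_1(Y)$ is the cokernel of $\varphi_*-1$, it follows that $\varphi$ acts trivially on $H_1(\Sigma)$.

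For a fibered knot, we take a reduced model for $\CFK$ and write $x$ for the generator in the top Alexander grading. We will use the following result of Baldwin and Vela-Vick \cite[proof of Theorem 1.1]{BVV}. If the monodromy is not right-veering, then there is a vertical arrow of length one out of $x$. By mirroring, if its inverse is not right-veering, then there is a horizontal arrow of length one into $Ux$. The complex of $B_{g,0}$ has zero differential \cite[Section 9]{OS:hfk}. So if $n=0$, then $\varphi$ and $\varphi^{-1}$ are both right-veering, which means that $\varphi$ is the identity. After reversing the orientation of $Y$ if necessary, we may assume from now on that $n>0$.

We first close up the page, as in \cite{NiFixed,BNS}; see also \cite{GhigginiSpano}. Let $J$ be the left-handed torus knot $T(2,-2k-1)$ and set $\epsilon=1/(4k+2)$. The monodromy $\psi\colon\Sigma'\to\Sigma'$ of $J$ is freely isotopic to a periodic map without fixed points, and has fractional Dehn twist coefficient $-\epsilon$. We take $k$ to be large, and in particular so that $\epsilon$ is not the fractional Dehn twist coefficient of $\varphi$. The manifold $M=Y_0(K\#J)$ is the mapping torus of
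\[\sigma=\varphi\cup\psi\colon\Sigma\cup_\partial\Sigma'\to\Sigma\cup_\partial\Sigma',\]
with fiber of genus $G=g+k\geq3$. By \cite{LeeTaubes,KLT}, the fixed point Floer homology $\HF(\sigma)$ is isomorphic to the sum of the groups $\HF^+(M,\mathfrak t)$ for which $c_1(\mathfrak t)$ evaluates to $2G-4$ on the fiber; see \cite[Section 3]{BHS}. We claim that
\begin{equation}\label{eqn:closed}
\dim\HF(\sigma)=\dim\HF(\tau^n\cup\psi).
\end{equation}

To see this, we use the mapping cone formula for $0$-surgery \cite[Section 4.8]{OS:integer}. It shows that $\HF^+(M,\mathfrak t)=0$ unless $\mathfrak t$ agrees with $\s$ on the knot exterior, since the complexes in the cone are otherwise acyclic. It also identifies $\HF(\sigma)$ with the homology of the cone of
\[v+h\colon C\{\max(i,j-G+2)\geq0\}\to C\{i\geq0\},\qquad C=\CFK(Y,K\#J,\s).\]
Here $v$ is the projection, and $h$ lowers the Maslov grading by $2G-4$. The gradings are bounded below, so the homological perturbation lemma applies to $h$. It gives a differential on
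\[H_*(\Cone(v))\cong H_*(C\{i<0,\ j\geq G-2\})\]
which lowers grading by at least $2G-3$ and computes $H_*(\Cone(v+h))$. The group on the right involves only the top two Alexander gradings of $K\#J$. Since $J$ is alternating, the K\"unneth formula shows that its Maslov gradings lie in an interval whose length is independent of $k$. The differential therefore vanishes for large $k$. So $\dim\HF(\sigma)$ depends only on $\CFK(Y,K,\s)$, which proves \eqref{eqn:closed}.

Next, we put $\sigma$ in Nielsen--Thurston form. The fiber is cut into periodic and pseudo-Anosov \emph{pieces} by annuli around the canonical reducing curves, one of which is $\partial\Sigma$ by our choice of $k$. Intersection with the page identifies the second homology of the exterior of $K\#J$ with $H_1(\Sigma)$. Since $\s$ is torsion, $c_1(\mathfrak t)$ vanishes on these classes whenever $\HF^+(M,\mathfrak t)\neq0$. Heegaard Floer homology detects the Thurston norm \cite{OS:genus,NiActions}, so each of them is represented by incompressible tori in $M$. By the JSJ decomposition, such a torus can be isotoped to meet the fiber only in periodic pieces and reducing annuli. Thus $H_1(\Sigma)$ is spanned by the reducing curves and by curves in the periodic pieces of $\Sigma$.

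This has several consequences. Each reducing curve has zero algebraic intersection with all of $H_1(\Sigma)$, so it separates. Each pseudo-Anosov piece is planar. Distinct reducing curves bound subsurfaces of $\Sigma$ which carry distinct subspaces of $H_1(\Sigma)$, so $\sigma$ preserves every reducing curve and every piece. Finally, on a periodic piece in $\Sigma$, the map has finite order and acts trivially on homology, so it is the identity. We call these the \emph{identity pieces}. Note that an annulus between two identity pieces is twisted nontrivially.

By a \emph{positive set} of $\sigma$, we will mean one of the following:
\begin{itemize}
\item a circle of fixed points in the interior of a twisted annulus;
\item an identity piece whose adjacent annuli are all twisted, in the same direction;
\item a fixed point of index $1$ in the interior of a pseudo-Anosov piece.
\end{itemize}
In Cotton-Clay's computation of fixed point Floer homology \cite[Theorem 4.16]{CottonClay}, each positive set contributes its own direct summand to $\HF(\sigma)$. The summand is $H_*(S^1)$ for a circle, $H_*(S)$ or $H_*(S,\partial S)$ for an identity piece $S$, and $\F$ for a point. In each case it has one generator of even degree. For $\tau^m\cup\psi$ there are no other summands, so the even part of $\HF(\tau^m\cup\psi)$ has dimension $m$ if $m>0$, and $1-m$ if $m\leq0$. Both maps in \eqref{eqn:closed} have Lefschetz number $1-2g$, so the even parts of their Floer homologies have the same dimension. Therefore
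\begin{equation}\label{eqn:budget}
\sigma\text{ has at most }n\text{ positive sets}.
\end{equation}

We can now dispose of the case $g=1$. Here $\varphi=\tau^m$ for some $m$, because $\varphi$ acts trivially on homology. Comparing even parts gives $m\in\{n,1-n\}$. The same comparison for the mirror of $K$ gives $m\in\{n,-1-n\}$, so $m=n$. We assume henceforth that $g\geq2$.

Choose disjoint one-holed tori $T_1,\dots,T_g$ inside the identity pieces. Then $\varphi$ is supported on their complement $P\subset\Sigma$, which is planar. Collapsing each $T_a$ to a point turns $\varphi$ into a homeomorphism of a disk fixing the boundary, and an isotopy from the identity to this map traces out a pure braid on $g$ strands. Let $\ell_{ab}$ be its linking numbers, with the sense of rotation chosen so that $\tau$ has all $\ell_{ab}=1$. We claim that
\begin{equation}\label{eqn:average}
\sum_{a<b}\ell_{ab}=n\binom g2.
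\end{equation}

Indeed, the absolute grading of $x$ determines the invariant $d_3$ of the plane field of the open book \cite{OS:contact,HuangRamos}, so $\varphi$ and $\tau^n$ have the same $d_3$. Suppose we compose a monodromy with a right-handed twist about a curve bounding a subsurface of genus $e$. This attaches a Lefschetz handle, giving an almost complex cobordism between the two plane fields with Euler characteristic $1$ and signature $-1$. Its second homology is generated by that of either end, together with the closed component of the singular fiber. The latter is a complex curve of genus $e$ and square $-1$. So $c_1$ is torsion on one end if it is torsion on the other, and then $c_1^2=-(2e-1)^2$. By \cite{Gompf}, the change in $d_3$ is
\[\tfrac14\bigl(-(2e-1)^2-2+3\bigr)=-2\binom e2.\]
If the curve lies in $P$, then it encloses $e$ of the tori, and the twist changes $\sum\ell_{ab}$ by $\binom e2$. Since $\varphi$ and $\tau^n$ are products of twists about curves in $P$ and their inverses, \eqref{eqn:average} follows.

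Our next aim is to bound each $\ell_{ab}$ by the number of positive sets. Every piece in $\Sigma$ has one \emph{outer} boundary component, facing $\partial\Sigma$, and we call the others \emph{inner}. The isotopy of the disk assigns a rotation number to each boundary component. On an identity piece these are all the same integer. The twisting of an annulus is the rotation number at its inner end minus that at its outer end, and the annulus contains one fixed circle for each integer strictly between the two. This is also true of the annulus around $\partial\Sigma$, provided that we assign $\epsilon$ to its end in $\Sigma'$. Collapsing the boundary components of a pseudo-Anosov piece gives a map as in Lemma~\ref{lem:braid}, with the same rotation numbers. The outer component becomes $\infty$, and the inner ones become the punctures.

We will use the following observation:
\begin{equation}\label{eqn:branch}
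\parbox{0.84\textwidth}{If $c$ is an inner boundary component of a piece, and either this piece is an identity piece or the rotation number of $c$ is not an integer, then $c$ encloses a positive set.}
\end{equation}
We prove this by induction on the number of pieces enclosed by $c$. Let $S$ be the piece just inside $c$. If $S$ is pseudo-Anosov, then the indices on the associated sphere sum to $2$, so there is a positive point other than $\infty$. It is either a positive set, or a puncture to which the inductive hypothesis applies. If $S$ is an identity piece with an inner boundary component, then the inductive hypothesis applies again. If $S$ is an identity piece without one, then $S$ is a positive set, since the assumption on $c$ ensures that the annulus between $c$ and $S$ is twisted.

Now fix $a\neq b$. Let $S_0,\dots,S_m$ be the pieces whose outer boundaries enclose both $T_a$ and $T_b$, ordered from the outside in. Let $r_t$ be the rotation number of the outer boundary of $S_t$. For $t<m$, let $\rho_t$ be that of the inner boundary component of $S_t$ which leads to $S_{t+1}$. We call all other inner boundary components of $S_0,\dots,S_m$ \emph{side} components. Set $\rho_{-1}=\epsilon$ and $\rho_m=\ell_{ab}$, and consider the sequence
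\[\rho_{-1},\ r_0,\ \rho_0,\ r_1,\ \dots,\ r_m,\ \rho_m.\]
If $S_t$ is an identity piece, then $r_t=\rho_t$, even when $t=m$. If $S_m$ is pseudo-Anosov, then $\rho_m$ is the linking number of the two punctures which enclose $T_a$ and $T_b$.

Let $j$ be an integer with $1\leq j\leq\ell_{ab}$, and find the last term of the sequence which is less than $j$. We will either match $j$ with a positive set or \emph{assign} it to a pseudo-Anosov piece $S_t$ with $r_t\leq j\leq\rho_t$. If the term is $r_t$, then $S_t$ is pseudo-Anosov, and we assign $j$ to it. Otherwise the term is $\rho_{t-1}$, and there are three cases.
\begin{itemize}
\item If $r_t>j$, then we match $j$ with the fixed circle of rotation number $j$ in the annulus just outside $S_t$.
\item If $r_t=j$ and $S_t$ is pseudo-Anosov, then we assign $j$ to $S_t$.
\item If $r_t=j$ and $S_t$ is an identity piece, then the annulus just outside $S_t$ is twisted positively. When $S_t$ is a positive set, we match $j$ with $S_t$. Failing that, if $S_t$ has a side component, we match $j$ with a positive set which it encloses, using \eqref{eqn:branch}. In the remaining situation, $t<m$ and $r_{t+1}\leq j$. Then $r_{t+1}=j$ by our choice of term, so the annulus leading to $S_{t+1}$ is untwisted. Thus $S_{t+1}$ is pseudo-Anosov, and we assign $j$ to it.
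\end{itemize}

Let $S_t$ be pseudo-Anosov. If $t<m$, apply Lemma~\ref{lem:braid}(1), taking $p$ to be the puncture which leads to $S_{t+1}$. If $t=m$, apply parts (1) and (2) to the punctures enclosing $T_a$ and $T_b$. Either way, we find a single puncture $p$ such that $F_j(p)$ contains a positive point for every $j$ assigned to $S_t$. Each of these points is a positive set, or else is a side component which encloses one by \eqref{eqn:branch}. Distinct side components enclose disjoint subsurfaces. We have therefore matched $1,\dots,\ell_{ab}$ with distinct positive sets, and \eqref{eqn:budget} gives $\ell_{ab}\leq n$. Combined with \eqref{eqn:average}, this shows that
\[\ell_{ab}=n\quad\text{for all }a\neq b.\]

Suppose for a contradiction that there is a pseudo-Anosov piece $S$. All pairs of its punctures then have linking number $n$. Choose $a$ and $b$ so that $S_m=S$, and repeat the count above, this time using the puncture of $S$ supplied by Lemma~\ref{lem:braid}(3). We get a positive point for each $j<n$ assigned to $S$, and two more for $j=n$. This yields at least $n+1$ positive sets, contradicting \eqref{eqn:budget}.

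Every piece in $\Sigma$ is thus an identity piece. Any such piece other than a one-holed torus occurs as $S_m$ for some $a$ and $b$, and so has rotation number $n$. Adjacent pieces have different rotation numbers, so every piece other than the outermost is a one-holed torus. In other words,
\[\varphi=\tau^n\tau_1^{e_1}\cdots\tau_g^{e_g},\]
where $\tau_a$ is the right-handed twist about $\partial T_a$. The annuli and the one-holed torus pieces contribute $n-1+\sum|e_a|$ positive sets, and the outermost piece is one more if no $e_a$ is negative. By \eqref{eqn:budget}, either $\varphi=\tau^n$ or, after relabeling, $\varphi=\tau^n\tau_1^{-1}$.

Finally, we rule out the second possibility. Let $L$ be a fibered knot of genus $g$ whose monodromy is a product of separating twists and their inverses. As we saw in proving \eqref{eqn:average}, its plane field has torsion $c_1$, so $x$ lies in the torsion $\spinc$ structure. Let $C$ be the knot Floer complex of $L$ in this $\spinc$ structure, and let $N(L)$ be the corresponding part of $\HFK(L,g-1)$. We shift Maslov gradings so that $x$ has degree $0$. Let $L'$ be the core of $+1$-surgery on $L$, whose monodromy is that of $L$ composed with $\tau^{-1}$. By the surgery formula of Hedden and Levine \cite{HeddenLevine}, $N(L')$ is the homology of the cone of
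\[(h,v)\colon C\{i\leq0,\ j=g-1\}\oplus C\{i=0,\ j\leq g-1\}\to C\{i=0\}.\]
These three terms lie in the summands $A_{g-1}$, $A_g$, and $B_g$ of the mapping cone for the surgery, and the top generator of $L'$ is the copy of $x$ in $A_g$. The map $v$ is the inclusion, and $h$ lowers the grading of $C$ by $2g-2$. After canceling $v$, we find that $N(L')$ is the homology of a complex
\begin{equation}\label{eqn:twist}
N(L)\oplus\langle Ux\rangle\oplus\langle x\rangle,
\end{equation}
in which the degrees of $N(L)$ are lowered by $2g-2$, while $Ux$ and $x$ have degrees $-2g$ and $-1$. No component of the differential enters $N(L)$, and the component from $N(L)$ to $Ux$ counts horizontal arrows of length one.

The group $N(B_{g,0})$ is supported in degree $-1$, and there are no horizontal arrows \cite[Section 9]{OS:hfk}. So $Ux$ survives in \eqref{eqn:twist} to give a class of degree $-2g$ in $N(B_{g,-1})$. For degree reasons, this class survives each further application of \eqref{eqn:twist}. Hence
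\[N(B_{g,-n})\text{ is nonzero in degree }-2-n(2g-2).\]

On the other hand, let $L=B_{1,1}\#B_{g-1,0}$, which has monodromy $\tau_1$. By \eqref{eqn:twist} in genus one, $N(B_{1,-1})$ is supported in degrees $-1$ and $-2$. Mirroring replaces the degree $d$ with $-2-d$, so the K\"unneth formula shows that $N(L)$ is supported in degrees $-1$ and $0$. Since $\tau_1^{-1}$ is not right-veering, there is a horizontal arrow of length one into $Ux$, and so $Ux$ is a boundary in \eqref{eqn:twist}. Thus $N(L')$ is supported in degrees at least $-1-(2g-2)$. We now apply \eqref{eqn:twist} another $n-1$ times, noting that $-2g\geq-1-2(2g-2)$ because $g\geq2$. For the knot with monodromy $\tau^{-n}\tau_1$, we find that $N$ is supported in degrees at least $-1-n(2g-2)$.

If $\varphi$ were $\tau^n\tau_1^{-1}$, then this knot would be the mirror of $K$, whose knot Floer homology is that of $B_{g,-n}$, a contradiction. Therefore $\varphi=\tau^n$, as desired.
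\end{proof}

\end{document}
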